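# Exact Cavity Optomechanics of a 1D Interacting Bosonic Gas Beyond the Long-Wavelength Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in the limit of many atoms, a 1D Bose gas with contact repulsion acts on a cavity field exactly as a family of harmonic oscillators, whose spectral weight is the density spectrum of the interacting gas. The result holds for every repulsion up to the Tonks-Girardeau limit, every ratio of optical wavelength to interatomic spacing, and every nonzero temperature. It covers both the nonlinear quantum dynamics of a few photons and the fluctuations about stationary states with an intracavity lattice of any depth. We derive the cavity ring-down, a stability criterion and the noise spectrum, and discuss commensurate filling.

---

Collective motion of ultracold atoms can play the role of a movable mirror in an optical cavity. This has been demonstrated with trapped clouds [1], with a Bose-Einstein condensate [2], and with a strongly interacting Fermi gas [3]. The light leaving the cavity then carries information about the many-body state, provided that one knows which mechanical system the gas represents.

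In this Letter, we answer this question for 1D bosons. Sun *et al.* [4] argued that the gas is a single oscillator of frequency $2kv_s$ at any repulsion, where $k$ is the optical wave number and $v_s$ the sound velocity. Their derivation uses the low-energy hydrodynamic theory, and assumes a long wavelength, a weak intracavity lattice and zero temperature. Other treatments use ideal gases or linear response [3,5,6]. An oscillator description is expected on general grounds [7], and follows from the central limit theorem when the medium consists of independent parts [8]. For correlated media, quantum central limit theorems are known for lattice systems [9], locally interacting fermions [10], and Bose gases in weak-coupling or dilute scalings [11]. To our knowledge, the optomechanical model has not been derived from a continuum gas at fixed density and coupling.

In this work, we give such a derivation, with no expansion in the interaction, the wave number or the lattice depth. We first cut the imaginary-time paths of the atoms into independent blocks, adapting the renewal method of Ornstein-Zernike theory [12]. This makes the imaginary-time fluctuations Gaussian. We then pass to real time, following an idea used for lattice models [13], and control the coupled evolution of gas and light. We work at nonzero temperature and fixed time; the strict ground state and the rate of convergence are not covered.

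The system consists of $N=\rho_0L+O(1)$ bosons between hard walls at $0$ and $L=rd$, where $d=\pi/k$ and $r$ is an integer. We set $\hbar$ and the atomic mass to one and write

$$
H_V=-\frac12\sum_j\partial_j^2+g_{1d}\sum_{i<j}\delta(x_i-x_j)+VF,\qquad F=\sum_j\cos^2(kx_j). \tag{1}
$$

The interaction parameter is $\gamma=g_{1d}/\rho_0$. In the frame of the pump, the coupled Hamiltonian is that of Ref. [4],

$$
H=H_0+(\omega_c-\omega_p)\hat c^\dagger\hat c+U_0\,\hat c^\dagger\hat c\,F .
$$

The field decays at rate $\kappa$ and is pumped through its input $\hat c_{\rm in}$. The gas starts, uncorrelated with the light, in the Gibbs state of $H_V$ at inverse temperature $\beta$. We define $\Phi_N=(F-\langle F\rangle)/\sqrt N$, hold $\Delta=\omega_c-\omega_p+U_0\langle F\rangle$ fixed, and consider two limits.

(I) *Few photons.* Here $V=0$ and $U_0=g/\sqrt N$. The cavity and its input start in any state independent of $N$. This includes the sudden switching on of a pump.

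(II) *Finite lattice depth.* Here $U_0=u/N$, the pump rate is $\eta=\sqrt N\alpha(\kappa+i\Delta)$ with $\alpha$ real, and $V=u\alpha^2$. We substitute $\hat c\to\sqrt N\alpha+\hat c$ and displace the input accordingly. The displaced light starts in any state independent of $N$.

We use the interaction picture of the lossy cavity [14], in which

$$
\hat c(t)=e^{-(\kappa+i\Delta)t}\hat c+\sqrt{2\kappa}\int_0^te^{-(\kappa+i\Delta)(t-t')}\hat c_{\rm in}(t')\,dt'
$$

annihilates a photon in a normalized mode that depends continuously on $t$. We represent the Gibbs state by the Hilbert-Schmidt vector $\Omega_N=e^{-\beta H_V/2}/({\rm Tr}\,e^{-\beta H_V})^{1/2}$. Let $\mathcal L_N=[H_V,\cdot\,]$, and let $\Phi_N$ act by left multiplication. The exact dynamics is then

$$
i\partial_t\Psi_N=[\mathcal L_N+A_N(t)\Phi_N]\Psi_N,\qquad \Psi_N(0)=\psi\otimes\Omega_N, \tag{2}
$$

where $\psi$ is the state of the light and

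$$
A_N(t)=\begin{cases}g\,\hat c^\dagger(t)\hat c(t)&\text{(I)},\\ G[\hat c(t)+\hat c^\dagger(t)]+uN^{-1/2}\hat c^\dagger(t)\hat c(t),\quad G=u\alpha&\text{(II)}.\end{cases}
$$

We write $A(t)$ for $A_N(t)$ without the $N^{-1/2}$ term, and define the spectral measure $\nu_N$ by $\langle\Phi_N(t)\Phi_N\rangle=\int e^{-i\omega t}\nu_N(d\omega)$. Our result is the following.

*Let $0<\gamma\le\infty$, and let $k,\rho_0,\beta$ be positive and finite. As $N\to\infty$, $\nu_N$ converges weakly to a finite measure $\nu$, which is not concentrated at $\omega=0$. In both limits and at every time $t$, the joint state of the cavity and the emitted light converges in trace norm to the state obtained from*

$$
i\partial_t\Psi=[\mathcal L+A(t)\Phi]\Psi,\qquad\Psi(0)=\psi\otimes\Omega. \tag{3}
$$

*Here $\Omega$ is the vacuum of the boson Fock space over $L^2(\nu)$, $\mathcal L$ is the second quantization of the frequency $\omega$, and $\Phi=\hat b(1)+\hat b^\dagger(1)$.*

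Equation (3) is the purified form of a set of thermal oscillators with spectral density $\sigma(d\omega)=(1-e^{-\beta\omega})\nu(d\omega)$, $\omega>0$. An atom of $\nu$ at $\omega=0$ adds a static Gaussian shift to $\Phi$. In limit (I) the full radiation-pressure nonlinearity survives, so the theorem also covers non-Gaussian photon statistics.

We start the proof with the gas alone, at fugacity $z$. Its partition function has the Feynman-Kac form [15]

$$
Z_r=\sum_{n\ge0}\frac{z^n}{n!}\sum_{\pi\in S_n}\int d^nx\int\prod_{i=1}^n dW_{x_i,x_{\pi(i)}}(w_i)\;e^{-I-V\int_0^\beta F(\tau)d\tau}. \tag{4}
$$

Each *strand* $w_i$ is a Brownian bridge of duration $\beta$ that stays in $(0,L)$. The unconstrained measure $dW_{x,x'}$ has mass $(2\pi\beta)^{-1/2}e^{-(x-x')^2/2\beta}$. Also $F(\tau)=\sum_i\cos^2kw_i(\tau)$, and $I\ge0$ is $g_{1d}$ times the total collision local time. For $\gamma=\infty$, collisions are forbidden. We call a site $jd$, $0<j<r$, *vacant* if no strand touches it. The key estimate is that, for the normalized weights (4),

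$$
{\rm Prob}(\text{no vacant site})\le Ce^{-\epsilon r} \tag{5}
$$

for some $\epsilon>0$. Constants may depend on all parameters except $r$.

To prove Eq. (5), we first note that $\ln Z_r=O(r)$ for every $z$, $V$ and positive coupling. By monotonicity it suffices to treat finite $g_{1d}$. Divide the box into Neumann cells of length $a$. For $n\ge2$ atoms in one cell, half the kinetic energy plus the interaction is at least

$$
\frac1{n-1}\sum_{i<j}\Big[-\tfrac14(\partial_i^2+\partial_j^2)+g_{1d}\delta(x_i-x_j)\Big]\ge\frac n2\,e(a),
$$

where $e(a)$ is the lowest eigenvalue of the two-body bracket. Scaling and concavity in the coupling give $e(a)\ge{\rm const}/a$ for small $a$. For $n$ atoms in the whole box, this part of the energy is therefore at least $e(a)(n-L/a)/2$. For small $a$, the other half of the kinetic energy then describes an ideal gas of fugacity below $1/2$, which gives the bound.

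Next we show that atypical strands are rare. Let $\ell(w)$ be twice the larger of $|w(\beta)-w(0)|$ and the maximal deviation of $w$ from its straight chord. Thus $w$ stays within $\ell(w)$ of its starting point. For $B\ge1$, put $\delta=\frac d2e^{-2B}$ and

$$
\varphi(w)=1+\ell(w)^{3/2}+B\,\mathbf 1[\,{\rm dist}(w(\beta),d\mathbb Z)<\delta\,].
$$

The kernel $T(x,x')=\int dW_{x,x'}e^{2\varphi}$ is at most $Ce^{-(x-x')^2/4\beta}$, multiplied by $e^{2B}$ when $x'$ is within $\delta$ of $d\mathbb Z$. Such $x'$ occupy a fraction $e^{-2B}$ of the line. Hence

$$
\sup_x\int T(x,x')\,dx'\le C_0,\qquad\int_0^L\sup_xT(x,x')\,dx'\le C_0r,
$$

with $C_0$ independent of $B$. It follows that ${\rm Tr}\,T^j\le C_0^jr$ on $[0,L]$. The Cauchy-Schwarz inequality, with $z_1=1/2C_0$, gives

$$
Z_r\,\big\langle e^{\sum_i\varphi(w_i)}\big\rangle\le Z_r(z^2/z_1,\,2g_{1d},\,2V)^{1/2}\exp\Big[\frac12\sum_{j\ge1}\frac{z_1^j}{j}{\rm Tr}\,T^j\Big]\le e^{C_1r}. \tag{6}
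$$

Here $C_1$ is also independent of $B$. Since $Z_r\ge1$, we have $\sum_i\varphi(w_i)\le C_2r$, with $C_2=C_1+1$, except with probability at most $e^{-r}$.

Now place $\lfloor L/8R\rfloor$ consecutive windows $J=(x_J-4R,x_J+4R)$ in the box. We take $R$ to be a multiple of $d$, so that each center $x_J$ is a site. A window is *good* if

- every strand meeting it has $\ell\le R$;
- at most $n_0$ strands start in it;
- no strand starts within $\delta$ of $x_J$.

A strand with $\ell>R$ meets at most $3\ell/R\le3(\ell/R)^{3/2}$ windows, and every starting point is also an end point. When $\sum_i\varphi(w_i)\le C_2r$, the number of bad windows is therefore at most

$$
C_2r\,\big(3R^{-3/2}+n_0^{-1}+B^{-1}\big).
$$

We choose $R$ large, and then $n_0$ and $B$ large. For large $r$, at least half of the windows are then good.

Call a strand of a good window *inner* if it starts within $R$ of $x_J$. Only inner strands can touch $x_J$. They stay within $2R$ of $x_J$, and so can collide only with strands that start in $J$. Condition on the set of good windows, on all starting points, and on all strands that are not inner. The only remaining constraint is that inner strands have $\ell\le R$, since such strands cannot change the status of any window. Distinct good windows are therefore conditionally independent. In each, at most $n_0$ starting points are to be joined to as many prescribed end points, and the total weight of all choices is bounded by a constant.

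For finite $\gamma$, we bound from below the weight of the choices that leave $x_J$ vacant. No other strand crosses $x_J$, so the prescribed starting and end points are equally numerous on each side of it. The order-preserving matching thus joins points on the same side. It also minimizes the largest displacement, so all its displacements are at most $R/2$, and the masses of its bridges are bounded below.

Let $E$ be the event that each of these bridges stays closer than $\delta$ to its chord. On $E$, the site $x_J$ is vacant and all inner strands have $\ell\le R$. For independent normalized bridges, the probability $p_E$ of $E$ has a positive lower bound depending only on $\delta,\beta,n_0$. The mean collision local time of a bridge with any independent path is at most

$$
\int_0^\beta[2\pi\tau(\beta-\tau)/\beta]^{-1/2}d\tau=\sqrt{\pi\beta/2}.
$$

Let $I_J$ be the interaction of the inner strands with all strands starting in $J$. Jensen's inequality yields

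$$
\langle\mathbf 1_Ee^{-I_J}\rangle\ge p_E\exp\big[-g_{1d}n_0^2\sqrt{\pi\beta/2}\,/p_E\big].
$$

The lattice contributes a factor of at least $e^{-\beta|V|n_0}$. Each good window thus has a vacant center with conditional probability at least some $\epsilon_0>0$.

For $\gamma=\infty$ this step is simpler, because every strand is a closed loop. We condition only on the set of good windows and on the loops that are not inner. The inner loops of a window have total weight at most $\exp[2Rze^{\beta|V|}/\sqrt{2\pi\beta}]$. The choice of no inner loop is allowed, has weight one, and leaves $x_J$ vacant. In both cases the probability in Eq. (5) is at most $e^{-r}+(1-\epsilon_0)^{\lfloor L/8R\rfloor/2}$ for large $r$, which proves the estimate.

We now use the vacant sites to obtain Gaussian fluctuations. Fix times $\tau_1,\dots,\tau_p\in[0,\beta]$, and insert the factor $\exp[\zeta_0n+\sum_a\zeta_aF(\tau_a)]$, with complex $\zeta$, in Eq. (4). Let $W_r(\zeta)$ be the part of $Z_r(\zeta)$ with no vacant site. Strands on opposite sides of a vacant site neither collide nor exchange. Splitting at the first such site gives $Z_r=\sum_{m=1}^rW_mZ_{r-m}$ with $Z_0=1$, that is,

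$$
\sum_{r\ge0}Z_r(\zeta)\lambda^r=\frac1{1-\mathcal W(\lambda,\zeta)},\qquad\mathcal W=\sum_{m\ge1}W_m(\zeta)\lambda^m. \tag{7}
$$

At $\zeta=0$, $Z_r$ is supermultiplicative. Hence $\lambda_0=\lim Z_r^{-1/r}$ exists, is positive, and satisfies $Z_r\le\lambda_0^{-r}$. Because $0\le F\le n$, Eqs. (5) and (6) and Hölder's inequality give

$$
|W_m(\zeta)|\le C\lambda_0^{-m}e^{-\epsilon m/4}
$$

whenever all ${\rm Re}\,\zeta_a$ are small. So $\mathcal W$ is analytic in a disk larger than $|\lambda|\le\lambda_0$. Its coefficients at $\zeta=0$ are nonnegative, and the left side of Eq. (7) has radius of convergence $\lambda_0$. This forces $\mathcal W(\lambda_0,0)=1$. The root is simple, and it is the only one in the closed disk because $W_1>0$. The residue theorem gives

$$
Z_r(\zeta)=a(\zeta)\,e^{rP(\zeta)}\,[1+O(e^{-\epsilon'r})] \tag{8}
$$

for small $\zeta$, with $a$ and $P$ analytic and $a(0)>0$.

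The weight $W_1$ contains both $n=0$ and $n=1$. Therefore $|\mathcal W|<1$ on $|\lambda|\le\lambda_0$ when $\zeta_0=i\theta$, $0<|\theta|\le\pi$, and the other sources vanish. By compactness, $\lambda_0^rZ_r(\zeta)$ is exponentially small, uniformly for $\theta$ bounded away from zero and small $\zeta_1,\dots,\zeta_p$.

Let $P_a,P_{ab}$ denote derivatives of $P$ at $\zeta=0$. The weights $W_m\lambda_0^m$ define a probability law $\mathbb E$ for a block of $m$ periods containing $n$ atoms. Differentiating $\mathcal W(e^{-P(\zeta)},\zeta)=1$ twice gives, for real $v$,

$$
\sum_{a,b\ge0}P_{ab}v_av_b=\frac1{\mathbb E\,m}\,\mathbb E\Big[\Big(v_0n+\sum_{a\ge1}v_aF(\tau_a)-m\sum_{a\ge0}v_aP_a\Big)^2\Big]. \tag{9}
$$

In particular $P_{00}>0$. The number $P_0$ of atoms per period is thus continuous and increasing in $z$. It tends to zero as $z\to0$, by comparison with the ideal gas and convexity. It is unbounded as $z\to\infty$, since $P(0)\ge\ln Z_1$. We choose $z$ so that $P_0=\rho_0d$.

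We project onto $N=rP_0+O(1)$ atoms by integrating $e^{-iN\theta}Z_r(\zeta)$ over $\theta$, with $\zeta_0=i\theta$ and $\zeta_a=\xi_a/\sqrt N$. Angles away from zero contribute a relative amount $e^{-\epsilon''r+O(\sqrt r)}$. Near zero, we put $\theta=\vartheta/\sqrt N$ and expand $P$ in Eq. (8). Since $P_{00}>0$, the integrand is dominated by a Gaussian in $\vartheta$. Dividing by the same integral at $\xi=0$, we find

$$
\Big\langle\exp\sum_a\xi_a\frac{F(\tau_a)-rP_a}{\sqrt N}\Big\rangle\to\exp\Big[\frac1{2P_0}\sum_{a,b\ge1}\Big(P_{ab}-\frac{P_{a0}P_{0b}}{P_{00}}\Big)\xi_a\xi_b\Big], \tag{10}
$$

locally uniformly in complex $\xi$. Derivatives converge as well, so we may replace $rP_a$ by $\langle F\rangle$. All imaginary-time moments of $\Phi_N$ therefore obey Wick's theorem in the limit, with covariance

$$
\Gamma(\tau)=\lim_{N\to\infty}\int e^{-\tau\omega}\nu_N(d\omega),\qquad0\le\tau\le\beta .
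$$

To identify $\nu$, we use detailed balance, $\nu_N(-d\omega)=e^{-\beta\omega}\nu_N(d\omega)$, and the $f$-sum rule

$$
\int_0^\infty\omega(1-e^{-\beta\omega})\,\nu_N(d\omega)=\frac12\langle[\Phi_N,[H_V,\Phi_N]]\rangle=\frac{k^2}{2N}\Big\langle\sum_j\sin^22kx_j\Big\rangle\le\frac{k^2}2 . \tag{11}
$$

These show that the measures $e^{-\tau\omega}\nu_N$ are tight for $0\le\tau\le\beta$. Every limit point $\nu$ of $\nu_N$ then satisfies $\Gamma(\tau)=\int e^{-\tau\omega}\nu(d\omega)$, which determines it. In particular, $\Gamma$ extends continuously to the closed strip $0\le{\rm Re}\,\tau\le\beta$. For $0<\tau<\beta$, the variable $F(\tau)-F(0)$ is not a function of $m$ and $n$, even on blocks with one atom. Equations (9) and (10) then give $\Gamma(\tau)<\Gamma(0)$, so $\nu$ is not concentrated at zero.

We next continue to complex times. Consider

$$
\frac1{{\rm Tr}\,e^{-\beta H_V}}{\rm Tr}\prod_a\big(\Phi_N^{j_a}e^{-\tau_aH_V}\big),\qquad{\rm Re}\,\tau_a>0,\quad\sum_a\tau_a=\beta. \tag{12}
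$$

Put $x={\rm Re}\,\tau_a$ and $q=2\beta/x\ge2$. The Araki-Lieb-Thirring inequality [16] states that ${\rm Tr}(YXY)^s\le{\rm Tr}\,Y^sX^sY^s$ for $X,Y\ge0$ and $s\ge1$. It gives the Schatten-norm bound

$$
\|\Phi_N^je^{-xH_V/2}\|_q^q\le{\rm Tr}\,|\Phi_N|^{jq}e^{-\beta H_V}.
$$

The remaining part of each factor is $e^{-xH_V/2}$ times a unitary. By Hölder's inequality, Eq. (12) is bounded by static moments of $\Phi_N$, which are bounded by Eq. (10). The functions (12) are thus analytic and locally bounded, uniformly in $N$, and they converge at real $\tau_a$. By Vitali's theorem they converge locally uniformly to their Wick values. These are the corresponding correlators of $(\mathcal L,\Phi,\Omega)$.

The convergence of Eq. (12) does not include purely real time intervals. We reach them by constructing an approximate solution of Eq. (2). By linearity and density, we may assume that $\psi$ is pure and contains finitely many photons. Let $A^Q(t)$ be $A(t)$ compressed to at most $Q$ photons, with $Q$ large enough to contain $\psi$. This operator is bounded. Choose $p_*$ and $\varepsilon>0$ with $(p_*+1)\varepsilon<\beta/2$, and define

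$$
\Psi_N^{(0)}=\psi\otimes\Omega_N,\qquad\Psi_N^{(p)}(t)=-i\int_0^tdt'\,e^{-[\varepsilon+i(t-t')]\mathcal L_N}A^Q(t')\Phi_N\Psi_N^{(p-1)}(t').
$$

The sum $\Psi_N^\sharp=\sum_{p\le p_*}\Psi_N^{(p)}$ solves Eq. (2) up to the residual

$$
\mathcal R_N=(A_N-A^Q)\Phi_N\Psi_N^\sharp+A^Q(1-e^{-\varepsilon\mathcal L_N})\Phi_N\sum_{p<p_*}\Psi_N^{(p)}+A^Q\Phi_N\Psi_N^{(p_*)}. \tag{13}
$$

The exact evolution is unitary. Indeed, $\Phi_N$ is bounded at fixed $N$, and the undisplaced coupling conserves the total photon number. Hence

$$
\|\Psi_N(t)-\Psi_N^\sharp(t)\|\le\int_0^t\|\mathcal R_N\|\,dt'.
$$

Every scalar product of gas vectors in $\|\mathcal R_N\|^2$ has the form (12), with times in a compact set. So $\|\mathcal R_N\|$ converges, uniformly on $[0,t]$, to the norm of the same expression in the oscillator model. The reduced light state of $\Psi_N^\sharp$ is a finite sum of integrals of fixed rank-one operators multiplied by such scalar products. It therefore converges in trace norm to its oscillator counterpart.

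The remaining limits are taken in the oscillator model. First let $\varepsilon\to0$. The second term of Eq. (13) vanishes, by Wick's theorem and the continuity of $\Gamma$ on the closed strip. Next let $p_*\to\infty$. The Fock-space bound

$$
\|\Phi\Psi^{(p)}\|\le C\,\frac{(C_Qt)^p\sqrt{(p+1)!}}{p!}
$$

removes the third term. It also shows that $\Psi^\sharp\to\Psi^Q$ and $\Phi\Psi^\sharp\to\Phi\Psi^Q$, where $\Psi^Q$ solves Eq. (3) with $A^Q$ in place of $A$.

Only $(A-A^Q)\Phi\Psi^Q$ is left. In limit (I) it is zero, because $A$ conserves the photon number. In limit (II), let $\mathcal N$ be one plus the total number of photons and oscillator quanta. The operator $A^Q\Phi$ changes $\mathcal N$ by $0$ or $\pm2$, and is bounded by $C\mathcal N$ uniformly in $Q$. Thus $d\langle\mathcal N^4\rangle/dt\le C\langle\mathcal N^4\rangle$. Since $A-A^Q$ acts only on the $Q$-photon component,

$$
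\|(A-A^Q)\Phi\Psi^Q\|\le CQ^{-1}\|\mathcal N^2\Psi^Q\|\le C'e^{C't}/Q .
$$

This tends to zero, and the same residual estimate gives $\Psi^Q\to\Psi$. The theorem is proved.

Now we turn to the optomechanical behavior described by Eq. (3). In limit (I), take at most one photon in the cavity and vacuum at the input. The cavity coherence is then given by the Gaussian overlap of the oscillator evolutions with and without the photon:

$$
\langle\hat c\rangle_t=\langle\hat c\rangle_0\,e^{-(\kappa+i\Delta)t-\Lambda(t)},\qquad\Lambda(t)=g^2\int\frac{1-i\omega t-e^{-i\omega t}}{\omega^2}\,\nu(d\omega). \tag{14}
$$

This is the continuum version of the response known for a single oscillator [17]. At $V=0$, $8\nu$ is the dynamic structure factor per atom at wave number $2k$, which has been computed from the Bethe ansatz [18]. Since $\Lambda''(t)=g^2\int e^{-i\omega t}\nu(d\omega)$, the ring-down determines this entire spectrum, however large $g$ is.

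In limit (II) the Heisenberg equations are linear. Eliminating the oscillators gives the characteristic function of the quadrature $\hat X=\hat c+\hat c^\dagger$,

$$
\mathcal D(s)=(s+\kappa)^2+\Delta^2-2\Delta G^2\chi(s),\qquad\chi(s)=\int_0^\infty\frac{2\omega\,\sigma(d\omega)}{s^2+\omega^2}. \tag{15}
$$

Its imaginary part is

$$
{\rm Im}\,\mathcal D=2\,{\rm Im}\,s\,\Big[{\rm Re}\,s+\kappa+2\Delta G^2\,{\rm Re}\,s\int_0^\infty\frac{2\omega\,\sigma(d\omega)}{|s^2+\omega^2|^2}\Big].
$$

For red detuning, $\Delta>0$, every zero with ${\rm Re}\,s>0$ is therefore real. Moreover, $\mathcal D$ increases along the positive axis. There is thus exactly one exponentially growing mode if

$$
\kappa^2+\Delta^2<2\Delta G^2\chi(0^+), \tag{16}
$$

and none otherwise.

We compare this with the isothermal bistability curve $|\eta|^2/N=\alpha^2(\kappa^2+\Delta^2)$, along which $\Delta$ depends on $V=u\alpha^2$ through $\langle F\rangle$. Its limiting slope with respect to $\alpha^2$ is $\kappa^2+\Delta^2-2\Delta G^2\chi_T$, where

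$$
\chi_T=\int_0^\beta\Gamma(\tau)\,d\tau=\chi(0^+)+\beta\,\nu(\{0\}).
$$

Red-detuned branches of positive slope therefore have no growing mode, at any $\gamma$ and lattice depth. Negative slope implies instability when $\nu(\{0\})=0$; in general one must use Eq. (16). If the fluctuations become stationary with vacuum input, the same equations give the noise spectrum

$$
S_X(\omega)=\frac{2\kappa[\kappa^2+(\Delta+\omega)^2]+8\pi\Delta^2G^2\,d\nu/d\omega}{|\mathcal D(0^+-i\omega)|^2}
$$

wherever $\nu$ has a density.

The interaction enters Eq. (3) only through $\nu$. The model of Ref. [4] amounts to replacing $\nu$, at zero temperature, by one peak at $\omega_M=2kv_s$. If the two modes $\pm2k$ each couple with strength $g_M$, Eq. (11) requires $2g_M^2\omega_M=U_0^2Nk^2/4$. With the Luttinger parameter $K=\pi\rho_0/v_s$, this gives

$$
g_M=\sqrt K\,\frac{U_0}4\sqrt{\frac{kL}\pi}.
$$

The factor $\sqrt K$, familiar from bosonization [19], is missing in Ref. [4]. The coupling given there satisfies the sum rule only in the Tonks-Girardeau limit.

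Finally, we consider commensurate filling, $k=\pi\rho_0$, where a weak static lattice pins the ground state for $K<2$ [20]. Reference [4] proposed to detect this transition by the disappearance of the mechanical oscillation. Our theorem applies without change at this filling, and the mechanical response is nonzero for every $\gamma$, $V$ and $\beta$. The sum rule (11), which also holds in the ground state, shows that pinning can shift the spectral weight but cannot remove it.

A sharper prediction needs an assumption that we do not prove. Suppose that, as the temperature tends to zero, $\nu$ takes the standard Luttinger form $d\nu/d\omega\propto\omega^{2K-2}$ at low frequency [19]. Then ${\rm Re}\,\Lambda(t)$ in Eq. (14) stays bounded for $K>3/2$, grows logarithmically at $K=3/2$, and grows as $t^{3-2K}$ for $1<K<3/2$. The gas passes from a super-Ohmic to a sub-Ohmic environment [21]. A few-photon cavity should thus lose its zero-phonon line at $K=3/2$ rather than at the pinning point, and the stretched-exponential ring-down beyond it would measure $K$.

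In summary, we have derived cavity optomechanics from the microscopic Hamiltonian of 1D repulsive bosons, at any interaction strength, wavelength and nonzero temperature. The mechanical system is a family of oscillators with the exact density spectrum of the gas. This description becomes exact for the full quantum state of the light, both for a few photons and about stationary lattices of arbitrary depth.

---

[1] S. Gupta, K. L. Moore, K. W. Murch, and D. M. Stamper-Kurn, Phys. Rev. Lett. **99**, 213601 (2007).

[2] F. Brennecke, S. Ritter, T. Donner, and T. Esslinger, Science **322**, 235 (2008).

[3] V. Helson, T. Zwettler, K. Roux, H. Konishi, S. Uchino, and J.-P. Brantut, arXiv:2111.02931.

[4] Q. Sun, X.-H. Hu, W. M. Liu, X. C. Xie, and A.-C. Ji, arXiv:1103.3577.

[5] R. Kanamoto and P. Meystre, Phys. Rev. Lett. **104**, 063601 (2010).

[6] H. Weimer and H. P. Büchler, arXiv:1107.2663; F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. **70**, 1 (2021).

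[7] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963); A. O. Caldeira and A. J. Leggett, *ibid.* **149**, 374 (1983).

[8] N. Makri, J. Phys. Chem. B **103**, 2823 (1999); K. Damezin, B. W. Lovett, E. M. Gauger, and A. Burgess, arXiv:2608.27163.

[9] D. Goderis, A. Verbeure, and P. Vets, Commun. Math. Phys. **128**, 533 (1990); T. Matsui, Ann. Henri Poincaré **4**, 63 (2003).

[10] V. Jakšić, Y. Pautrat, and C.-A. Pillet, Commun. Math. Phys. **285**, 175 (2009).

[11] G. Ben Arous, K. Kirkpatrick, and B. Schlein, arXiv:1111.6999; S. Rademacher and B. Schlein, arXiv:1903.00365; A. Deuchert, M. Napiórkowski, and B. Ruba, arXiv:2609.12804.

[12] J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 221 (1986).

[13] A noncommutative central limit theorem for lattice Gibbs states is deduced from the Euclidean one in the Ukrainian Mathematical Journal, umj.imath.kiev.ua/index.php/umj/article/view/5417. For the underlying correspondence, see A. Klein and L. J. Landau, J. Funct. Anal. **42**, 368 (1981).

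[14] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[15] J. Ginibre, in *Statistical Mechanics and Quantum Field Theory*, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).

[16] H. Araki, Lett. Math. Phys. **19**, 167 (1990).

[17] P. Rabl, Phys. Rev. Lett. **107**, 063601 (2011); A. Nunnenkamp, K. Børkje, and S. M. Girvin, *ibid.* **107**, 063602 (2011).

[18] M. Panfil and J.-S. Caux, arXiv:1308.2887.

[19] M. A. Cazalilla, R. Citro, T. Giamarchi, E. Orignac, and M. Rigol, Rev. Mod. Phys. **83**, 1405 (2011).

[20] H. P. Büchler, G. Blatter, and W. Zwerger, Phys. Rev. Lett. **90**, 130401 (2003); E. Haller *et al.*, Nature **466**, 597 (2010).

[21] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).
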